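\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\lp}{\mathrm{LP}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Truth and Envy in Subadditive Allocation Games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study combinatorial auctions in which no agent gains by lying and no agent prefers the outcome of another. When valuations are additive up to a common capacity, such a mechanism can also maximize the social welfare. When capacities differ, it cannot. In 2010, Cohen, Feldman, Fiat, Kaplan and Olonetsky asked how well the welfare can then be approximated.

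We show that with lotteries the loss is at most logarithmic, and that this holds for all subadditive valuations. For $n$ agents and $m$ items we give an $O(\log(nm))$-approximate mechanism that is exactly truthful and exactly envy free in expectation, is individually rational, and never pays an agent. The guarantee holds even after the payments are subtracted from the welfare. In that form it is optimal up to a constant factor whenever $m$ is at most polynomial in $n$.

For arbitrary valuations the same construction has ratio $O(\sqrt m\log(nm))$, and ratio $O(\log(nm))$ if every item comes in logarithmically many copies. These two mechanisms run in expected polynomial time with demand queries. The mechanism for capacitated agents runs in expected polynomial time with no oracle.
\end{abstract}

\section{Introduction}

We consider {\em allocation games} with money: $m$ indivisible items are to be divided among $n$ agents, each of whom has a private value for every bundle. A mechanism is {\em truthful} if an agent never benefits from misreporting her values. It is {\em envy free} if she never prefers another agent's bundle, at that agent's price, to her own outcome. Either requirement alone is compatible with maximum social welfare. The question is how much welfare must be given up to have both.

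In some domains nothing is lost. Leonard \cite{Leonard} proved that VCG with Clarke pivot payments is envy free for unit demand agents. Cohen, Feldman, Fiat, Kaplan and Olonetsky \cite{CFFKO} extended this to {\em capacitated} agents, whose values are additive up to a limit on the number of items, provided that all the limits are equal. They also showed that with unequal capacities, an efficient, truthful and envy free mechanism has to pay some agent. They asked how well the welfare can be approximated without such payments, and conjectured that truthfulness and envy freeness can be combined for all subadditive valuations.

Feldman and Lai \cite{FL} showed that with unequal capacities there may be no efficient, truthful and envy free mechanism even if the agents can be paid. So the conjecture is false for exact efficiency. For unrestricted valuations, impossibility had been shown by P\'apai \cite{Papai}. As for approximation, a second price auction of the grand bundle has ratio $n$, and Leonard's mechanism has ratio $m$ for subadditive agents. We know of no better published guarantee, deterministic or randomized, even for capacitated agents.

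The usual tools of approximate mechanism design create envy. Under sequential posted prices, a late agent envies an early one. Under random sampling \cite{GHKSW}, the sampled agents envy the others. Symmetrizing such a mechanism does not remove the problem, because two agents with different reports still influence each other's prices differently. For revenue in digital goods, Goldberg and Hartline \cite{GH} showed that no truthful and envy free auction is constant competitive, and they obtained positive results by letting one of the two properties fail with small probability.

We allow lotteries, and ask that both properties hold exactly, in expectation, on every profile. This is the usual notion of truthfulness for randomized auctions \cite{APTT,LS}, together with ex ante envy freeness as in random assignment and cake cutting \cite{BM,CLPP}. We measure the {\em surplus}, which is the welfare minus the payments, so each bound below is also a bound on the welfare. All our mechanisms are truthful, envy free and individually rational, and have no positive transfers. Our results are the following.

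\begin{enumerate}
\item For arbitrary valuations, we obtain a constant fraction of the value of the configuration LP while selling each item $O(\log(nm))$ times in expectation. (See Sections \ref{sec:menu} and \ref{sec:ticket}.)
\item For subadditive valuations, and in particular for private and unequal capacities, there is a feasible mechanism whose surplus is within $O(\log(nm))$ of the optimal welfare. Hartline and Roughgarden \cite{HR} showed that the surplus must lose a factor $\Omega(\log n)$ even with one item and with envy allowed. (See Section \ref{sec:round}.)
\item For arbitrary valuations the ratio is $O(\sqrt m\log(nm))$. It drops to $O(\log(nm))$ if each item has logarithmically many copies. (See Section \ref{sec:round}.)
\item The mechanisms of item 3 run in expected polynomial time with demand queries. For capacitated agents, the mechanism of item 2 runs in expected polynomial time. (See Section \ref{sec:time}.)
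\end{enumerate}

Item 2 answers the approximation question of \cite{CFFKO} with a logarithmic upper bound, and recovers their conjecture up to that factor. It does so with lotteries, whereas \cite{CFFKO} consider deterministic mechanisms, and we do not settle the deterministic case. Item 3 is within a logarithmic factor of the ratios that Lavi and Swamy \cite{LS} achieve when envy is allowed. The exponent $1/2$ cannot be improved with polynomial communication, even without incentives \cite{Nisan}. Logarithmic surplus guarantees with no constraint on envy were given for several subclasses of subadditive valuations by Ezra, Schoepflin and Shaulker \cite{ESS}.

The main idea is a menu of lotteries that is common to all agents and only grows. In each round every agent may replace a small part of her lottery at the current item prices. Then one random agent is sampled. She keeps what she has, and prices are raised until she wants nothing that is offered later. Her report therefore affects only options that she does not want, which gives truthfulness and envy freeness together. By LP duality, pricing her out costs about as much as the whole population gained in that round, so the rise in prices can be charged to the surplus.

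Several other ingredients come from earlier work. Multiplicative price updates are from Bartal, Gonen and Nisan \cite{BGN}. Overselling by a logarithmic factor and then rounding is from Krysta and V\"ocking \cite{KV}. The rounding for subadditive valuations is that of Dobzinski, Fu and Kleinberg \cite{DFK}, who build on Feige \cite{Feige} and on the cancellation step of Archer et al.\ \cite{APTT}. The use of Bernoulli factories to keep incentive constraints exact is due to Dughmi et al.\ \cite{DHKN}.

\section{Preliminaries}\label{sec:def}

Let $U$ be the set of $m$ items. Copies of an item count as distinct items. A {\em valuation} is a monotone function $w:2^U\to\mathbb R_{\ge0}$ with $w(\emptyset)=0$. It is {\em subadditive} if $w(S\cup S')\le w(S)+w(S')$ for all $S,S'$. It is {\em capacitated} if, for some capacity $c$, $w(S)$ is the sum of the $c$ largest values $w(\{j\})$ with $j\in S$ (all of them if $|S|\le c$). Capacitated valuations are subadditive. Agent $i$ has valuation $v_i$, and we write $V_i=v_i(U)$.

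Throughout, $N$ is the smallest even integer with $N\ge\max\{n,m\}$, and $\log$ is to base 2. We make no attempt to optimize constants.

For a nonnegative vector $x=(x_S)$ indexed by the nonempty bundles, let
$$|x|=\sum_S x_S,\qquad w(x)=\sum_S x_S\,w(S),\qquad \ell_j(x)=\sum_{S\ni j}x_S .$$
We call $\ell_j(x)$ the {\em load} of $x$ on item $j$. We treat a vector $p\in\mathbb R^U_{\ge0}$ as an additive valuation, so that $p(S)=\sum_{j\in S}p_j$ and $p(x)=\sum_jp_j\ell_j(x)$. If $|x|\le1$ then $x$ is a {\em lottery}: it gives $S$ with probability $x_S$, and nothing with the remaining probability. An {\em outcome} $(x,P)$ consists of a lottery and a payment. Its utility under $w$ is $w(x)-P$.

A {\em rule} maps each profile $v=(v_1,\ldots,v_n)$ to outcomes $(x_i(v),P_i(v))$, one for each agent. A rule need not respect the supply. We use the following properties, each required for all $v$, $i$, $k$ and $v_i'$.
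\begin{itemize}
\item {\em Incentive compatibility} (IC): $v_i(x_i(v))-P_i(v)\ge v_i(x_i(v_i',v^{-i}))-P_i(v_i',v^{-i})$.
\item {\em Envy freeness} (EF): $v_k(x_k(v))-P_k(v)\ge v_k(x_i(v))-P_i(v)$.
\item {\em Individual rationality} (IR): $v_i(x_i(v))-P_i(v)\ge0$.
\item {\em No positive transfers} (NPT): $P_i(v)\ge0$.
\end{itemize}
A rule with all four properties is {\em admissible}. The properties are linear, so an average of admissible rules with fixed weights is admissible. The {\em surplus} of a rule is $\sum_i(v_i(x_i)-P_i)$, and its load on $j$ is $\sum_i\ell_j(x_i)$.

A {\em mechanism} outputs random disjoint bundles and random payments. The distribution of each agent's bundle, together with her expected payment, defines a rule. We call the mechanism admissible if this rule is.

\smallskip\noindent{\bf Benchmarks:} $\opt(v)$ is the maximum welfare of an allocation. The value $\lp(v)$ of the configuration LP is the maximum of $\sum_iv_i(x_i)$ over lotteries $x_1,\ldots,x_n$ whose total load on every item is at most 1. Thus $\lp(v)\ge\opt(v)\ge\max_iV_i$.

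\section{A growing menu of lotteries}\label{sec:menu}

Add dummy agents with zero valuations so that there are exactly $N$ agents. They will receive nothing and pay nothing. For every order $\sigma=(b_1,\ldots,b_N)$ of the agents we define a rule $R_\sigma$. The goal of this section is the following theorem, which holds for arbitrary valuations.

\begin{theorem}\label{thm:menu}
Every rule $R_\sigma$ is admissible. If $\sigma$ is uniformly random, then for every profile $v$:
\begin{enumerate}
\item The expected surplus is at least $\lp(v)/14$.
\item For all $z>0$ and $\Lambda\ge1$, the agents with $z/\Lambda\le V_i\le z$ together put an expected load of at most $\log(N^4\Lambda)$ on each item.
\end{enumerate}
\end{theorem}

Let
$$Y=\{y\ge0:\ \ell_j(y)\le1\text{ for all }j\in U\}.$$
A vector $y\in Y$ need not be a lottery, but it satisfies $|y|\le m\le N$.

The rule runs for $T=N/2$ rounds. After round $t$, agent $i$ holds an outcome $(x_i^t,P_i^t)$ with utility $u_i^t=v_i(x_i^t)-P_i^t$. The rule also keeps a vector $p^t$ of item prices and a vector $r^t$ that controls how fast they rise. At $t=0$ all of these are zero. Round $t$ has three stages.

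\begin{enumerate}
\item Stage I (purchases). For every agent $i$ let
\begin{equation}\label{eq:gain}
g_i^t=\max_{y\in Y}\ \big[v_i(y)-u_i^{t-1}|y|-p^{t-1}(y)\big]\ \ge 0 .
\end{equation}
Let $y_i^t$ be a maximizer, with $y_i^t=0$ if $g_i^t=0$. Agent $i$ replaces a $|y_i^t|/N$ fraction of her outcome:
\begin{equation}\label{eq:replace}
(x_i^t,P_i^t)=\Big(1-\frac{|y_i^t|}N\Big)(x_i^{t-1},P_i^{t-1})+\frac1N\big(y_i^t,\ p^{t-1}(y_i^t)\big).
\end{equation}
Then $x_i^t$ is a lottery and $u_i^t=u_i^{t-1}+g_i^t/N$.

\item Stage II (sampling). Let $b=b_t$, and let $\pi^t\in\mathbb R^U_{\ge0}$ be an optimal solution to the dual of her program (\ref{eq:gain}). That is,
\begin{equation}\label{eq:dual}
\pi^t(U)=g_b^t,\qquad \pi^t(S)\ge v_b(S)-u_b^{t-1}-p^{t-1}(S)\quad\text{for all }S\neq\emptyset .
\end{equation}

\item Stage III (prices). For every item $j$ set
\begin{equation}\label{eq:prices}
r_j^t=\frac t{t+1}\Big(r_j^{t-1}\big(1+\ell_j(y_b^t)\big)+\frac{V_b}{Nm}\Big),\qquad
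p_j^t=p_j^{t-1}+\pi_j^t+\frac{r_j^t}t .
\end{equation}
\end{enumerate}
The primal and dual solutions are chosen by a fixed method that looks only at the program being solved. The rule outputs $(x_i^T,P_i^T)$. Note that prices and utilities never decrease.

\begin{observation}\label{obs:stop}
Agent $b_t$ buys nothing after round $t$. Indeed, for $b=b_t$ and $s>t$ we have $u_b^{s-1}\ge u_b^{t-1}$ and $p^{s-1}\ge p^{t-1}+\pi^t$. By (\ref{eq:dual}), no bundle has a positive coefficient in her program (\ref{eq:gain}) in round $s$. So $g_b^s=0$ and $y_b^s=0$.
\end{observation}

\begin{lemma}\label{lem:adm}
For every $\sigma$, the rule $R_\sigma$ is admissible.
\end{lemma}
\begin{proof}
Define menus of outcomes by $M^0=\{(0,0)\}$ and
$$M^t=\Big\{\Big(1-\frac{|y|}N\Big)(x,P)+\frac1N\big(y,p^{t-1}(y)\big)\ :\ (x,P)\in M^{t-1},\ y\in Y\Big\}.$$
We claim that $(x_i^t,P_i^t)$ is a best outcome in $M^t$ for $v_i$. This is clear for $t=0$. For the inductive step, fix $y$. Since $1-|y|/N\ge0$, the best choice of $(x,P)$ is a best outcome in $M^{t-1}$, and it yields utility
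$$u_i^{t-1}+\frac1N\big[v_i(y)-u_i^{t-1}|y|-p^{t-1}(y)\big].$$
This is maximized by $y_i^t$, which proves the claim.

In the end, therefore, every agent holds her favorite outcome in the same menu $M^T$. This gives EF. IR holds because $u_i^T\ge0$, and NPT because prices are nonnegative.

By induction, $p^t$ and $r^t$ depend only on the reports of $b_1,\ldots,b_t$. Hence $M^t$ depends only on the reports of $b_1,\ldots,b_{t-1}$. Let agent $i$ be $b_t$, and put $\tau=\min\{t,T\}$. Whatever she reports, Observation \ref{obs:stop} shows that her final outcome is the one she holds after round $\tau$. That outcome lies in $M^\tau$, which does not depend on her report. A truthful report gives her a best outcome in $M^\tau$. This proves IC.
\end{proof}

From now on $\sigma$ is uniformly random. The next observation says that the sampled agent is representative.

\begin{observation}\label{obs:sample}
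Let $t\le T$. Let $Z_1,\ldots,Z_N\ge0$ be determined by $b_1,\ldots,b_{t-1}$, and suppose that $Z_i=0$ for $i\in\{b_1,\ldots,b_{t-1}\}$. Then
$$\frac1N\,\E\sum_iZ_i\ \le\ \E Z_{b_t}\ \le\ \frac2N\,\E\sum_iZ_i ,$$
because, given the past, $b_t$ is uniform among the $N-t+1\in[N/2,N]$ remaining agents. By Observation \ref{obs:stop}, this applies to $Z_i=g_i^t$, to $Z_i=r^{t-1}(y_i^t)$ and to $Z_i=\ell_j(y_i^t)$.
\end{observation}

Let $W=\E\sum_iu_i^T$ be the expected surplus. We charge the final prices to $W$.

\begin{lemma}\label{lem:price}
$\E\,p^T(U)\le4W+\lp(v)/2$.
\end{lemma}
\begin{proof}
By (\ref{eq:prices}), with $b=b_t$,
$$p_j^t+r_j^t=p_j^{t-1}+r_j^{t-1}+\pi_j^t+r_j^{t-1}\ell_j(y_b^t)+\frac{V_b}{Nm}.$$
Summing over the items and the rounds, and using (\ref{eq:dual}), we get
\begin{equation}\label{eq:three}
p^T(U)\ \le\ \sum_{t=1}^Tg_{b_t}^t+\sum_{t=1}^Tr^{t-1}(y_{b_t}^t)+\sum_{t=1}^T\frac{V_{b_t}}N .
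\end{equation}
The third sum is at most $\lp(v)/2$. Since $\sum_tg_i^t=Nu_i^T$, Observation \ref{obs:sample} shows that the first sum has expectation at most $2W$.

For the second sum, fix an agent $i$ and a round $1\le t<T$. The vector $y=y_i^{t+1}$ was already available in round $t$, when both her utility and the prices were no higher. Hence
$$g_i^t\ \ge\ v_i(y)-u_i^{t-1}|y|-p^{t-1}(y)\ \ge\ g_i^{t+1}+p^t(y)-p^{t-1}(y)\ \ge\ g_i^{t+1}+\frac{r^t(y)}t .$$
Since $r^0=0$, it follows that
$$\sum_{t=1}^Tr^{t-1}(y_i^t)\ \le\ \sum_{t=1}^{T-1}t\,(g_i^t-g_i^{t+1})\ \le\ \sum_{t=1}^Tg_i^t\ =\ Nu_i^T .$$
By Observation \ref{obs:sample}, the second sum in (\ref{eq:three}) also has expectation at most $2W$.
\end{proof}

\begin{lemma}\label{lem:surplus}
$W\ge\lp(v)/14$.
\end{lemma}
\begin{proof}
Let $(x_i^*)$ be an optimal solution of the configuration LP. Each $x_i^*$ lies in $Y$ and has $|x_i^*|\le1$. So in every round $g_i^t\ge v_i(x_i^*)-u_i^T-p^T(x_i^*)$. The total load of $(x_i^*)$ on each item is at most 1, and therefore
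$$\sum_ig_i^t\ \ge\ \lp(v)-\sum_iu_i^T-p^T(U).$$
Summed over the $N/2$ rounds, the left hand side is $N\sum_iu_i^T$. Taking expectations and applying Lemma \ref{lem:price} gives
$$2W\ \ge\ \lp(v)-W-\big(4W+\lp(v)/2\big),$$
that is, $7W\ge\lp(v)/2$.
\end{proof}

\begin{lemma}\label{lem:load}
Let $G=\{i:\ z/\Lambda\le V_i\le z\}$, where $z>0$ and $\Lambda\ge1$. For every item $j$,
$$\E\sum_{i\in G}\ell_j(x_i^T)\le\log(N^4\Lambda).$$
\end{lemma}
\begin{proof}
Write $\ell^t=\ell_j(y_{b_t}^t)\in[0,1]$. By (\ref{eq:replace}) we have $\ell_j(x_i^T)\le\frac1N\sum_t\ell_j(y_i^t)$. Apply Observation \ref{obs:sample} with $Z_i=\ell_j(y_i^t)$ for $i\in G$ and $Z_i=0$ otherwise. This gives
$$\E\sum_{i\in G}\ell_j(x_i^T)\ \le\ \E\sum_{t\le T:\ b_t\in G}\ell^t .$$
We bound the sum on the right for every order $\sigma$. Let $t_1<\cdots<t_k$ be the rounds in which $b_t\in G$ and $\ell^t>0$. If $k\le1$ the sum is at most 1, so assume that $k\ge2$.

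Put $h^t=(t+1)r_j^t$. By (\ref{eq:prices}),
$$h^t=h^{t-1}(1+\ell^t)+\frac{t\,V_{b_t}}{Nm}.$$
Thus $h^{t_1}\ge z/(\Lambda N^2)$. Moreover $h^t\ge2^{\ell^t}h^{t-1}$ in every round, since $1+\ell\ge2^\ell$ on $[0,1]$.

In round $t=t_k$ the sampled agent buys a bundle that contains $j$. An optimal solution of (\ref{eq:gain}) uses only bundles with nonnegative coefficients, so $p_j^{t-1}\le V_{b_t}\le z$. On the other hand,
$$p_j^{t-1}\ \ge\ \frac{r_j^{t-1}}{t-1}\ =\ \frac{h^{t-1}}{t(t-1)}\ \ge\ \frac{4h^{t-1}}{N^2}.$$
So $h^{t_k-1}/h^{t_1}\le N^4\Lambda/4$, and hence $\ell^{t_2}+\cdots+\ell^{t_{k-1}}\le\log(N^4\Lambda)-2$. Rounds $t_1$ and $t_k$ add at most 2.
\end{proof}

Lemmas \ref{lem:adm}, \ref{lem:surplus} and \ref{lem:load} prove Theorem \ref{thm:menu}.

\section{Values at many scales: entry tickets}\label{sec:ticket}

Theorem \ref{thm:menu} bounds the load of agents whose values are within a polynomial factor of each other. We would like to discard the agents whose values are far below the maximum. They cannot simply be dropped, since they may envy a high value agent who bought cheaply in an early round. Instead we require every agent to buy a ticket that is cheap for the high agents and too expensive for the low ones.

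\begin{theorem}\label{thm:frac}
For arbitrary valuations there is an admissible rule whose surplus is at least $\lp(v)/56$ and whose load on every item is at most $L=8\log N$.
\end{theorem}

Set
$$\epsilon=\frac1{56N^2},\qquad \Lambda=1+\frac2\epsilon\le N^9,\qquad \rho(s)=\frac{\epsilon}{2^{\lfloor\log s\rfloor}}\quad(s>0).$$
All that we need about $\rho$ is that $\epsilon\le s\rho(s)\le2\epsilon$. The rounding only serves to keep the numbers rational.

For $0<c\le z$ let $I(c,z)=[c,\min\{z,\Lambda c\}]$, and let $I(0,z)=\emptyset$. For $z\ge\max_{b\ne i}V_b$ define
$$q_i(z)=\sum_{b\ne i}\int_{I(V_b,z)}\rho(s)\,ds,\qquad f_i(z)=\sum_{b\ne i}\int_{I(V_b,z)}s\rho(s)\,ds .$$
From now on let $z=\max_bV_b$, where the maximum is over all agents, and write $q_i=q_i(z)$ and $f_i=f_i(z)$. The {\em ticket} of agent $i$ gives her the grand bundle with probability $q_i$ and costs $f_i$. In words, for every other agent $b$ she buys small chances of winning $U$, at unit prices that run upwards from $V_b$.

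Call an agent $b$ {\em low} if $\Lambda V_b<z$.

\begin{observation}\label{obs:ticket}
For every agent $i$,
$$q_i\le2N\epsilon\ln\Lambda\le\frac{\log N}N\le1,\qquad f_i\le2N\epsilon z\le\frac{\lp(v)}{28N}.$$
If $b\ne i$ is low, then $f_i\ge\epsilon(\Lambda-1)V_b=2V_b$.
\end{observation}

We modify $R_\sigma$ to a rule $R'_\sigma$ as follows. Let $(x_i,P_i)$ be the outcome of agent $i$ under $R_\sigma$, and let $u_i$ be its utility. Note that $0\le u_i\le V_i$. Agent $i$ is {\em admitted} if $u_i+q_iV_i-f_i>0$. An admitted agent gets the outcome
$$\tfrac12\big(x_i+q_i\mathbf 1_U,\ P_i+f_i\big),$$
where $\mathbf 1_U$ is the lottery that gives $U$ with certainty. Any other agent gets $(0,0)$. The utility of agent $i$ is therefore
\begin{equation}\label{eq:newu}
\tfrac12\max\{0,\ u_i+q_iV_i-f_i\}.
\end{equation}

\begin{lemma}\label{lem:adm2}
For every $\sigma$, the rule $R'_\sigma$ is admissible.
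\end{lemma}
\begin{proof}
IR and NPT are immediate.

For IC, fix agent $i$ and the other reports, and let $z_0$ be the largest value $V_b$ with $b\ne i$ (zero if there is no other agent). Any report gives her either $(0,0)$, or half the sum of an outcome of $R_\sigma$ and a ticket $(q_i(z'),f_i(z'))$ with $z'\ge z_0$. As $R_\sigma$ is IC, the first part is worth at most $u_i$ to her. The ticket is worth
$$q_i(z')V_i-f_i(z')=\sum_{b\ne i}\int_{I(V_b,z')}(V_i-s)\rho(s)\,ds .$$
This is nondecreasing in $z'$ while $z'\le V_i$, and nonincreasing afterwards. Its maximum over $z'\ge z_0$ is therefore attained at $\max\{z_0,V_i\}=z$. So no report gives her more than (\ref{eq:newu}).

For EF, it is enough to show that an agent $k$ does not envy an admitted agent $i\ne k$. If anyone is admitted then $z>0$. As $R_\sigma$ is EF, twice the utility of $k$ for the outcome of $i$ is at most
\begin{equation}\label{eq:envy}
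u_k+q_iV_k-f_i .
\end{equation}
If $k$ is low, then by Observation \ref{obs:ticket} this is at most $V_k+V_k-2V_k=0$, and there is no envy.

Suppose that $k$ is not low, and let $H(c)=\int_{I(c,z)}(V_k-s)\rho(s)\,ds$. Then
$$(q_iV_k-f_i)-(q_kV_k-f_k)=\sum_{b\ne i}H(V_b)-\sum_{b\ne k}H(V_b)=H(V_k)-H(V_i).$$
Here $I(V_k,z)=[V_k,z]$, which is exactly the part of $(0,z]$ on which the integrand is nonpositive. No subinterval of $(0,z]$ has a smaller integral, so $H(V_k)\le H(V_i)$. Thus (\ref{eq:envy}) is at most $u_k+q_kV_k-f_k$, and again there is no envy.
\end{proof}

\begin{lemma}\label{lem:onelow}
At most one low agent is admitted.
\end{lemma}
\begin{proof}
Let $i\ne b$ be low agents with $V_i\le V_b$. By Observation \ref{obs:ticket}, $f_i\ge2V_b\ge2V_i\ge u_i+q_iV_i$. So $i$ is not admitted.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:frac}]
Take the average of $R'_\sigma$ over all orders $\sigma$. It is admissible by Lemma \ref{lem:adm2}. By (\ref{eq:newu}), Theorem \ref{thm:menu} and Observation \ref{obs:ticket}, its surplus is at least
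$$\frac12\Big(\frac{\lp(v)}{14}-\frac{\lp(v)}{28}\Big)=\frac{\lp(v)}{56}.$$

If $z=0$ then nobody is admitted. Otherwise fix an item, and consider its load before halving. The lotteries $x_i$ of the agents who are not low contribute at most $\log(N^4\Lambda)\le13\log N$ in expectation, by Theorem \ref{thm:menu}. Those of the admitted low agents contribute at most 1, by Lemma \ref{lem:onelow}. The tickets contribute at most $\sum_iq_i\le\log N$. Half of the total is at most $8\log N$.
\end{proof}

\section{Feasible allocations: subadditive and arbitrary valuations}\label{sec:round}

We now remove the overselling. The following is our main result.

\begin{theorem}\label{thm:main}
In each of the settings below there is an admissible mechanism whose expected surplus, and hence whose expected welfare, is at least $\opt(v)/\alpha$ on every profile. For every outcome of its coins, each agent pays a nonnegative amount that is at most her reported value for the bundle she receives.
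\begin{enumerate}
\item[(a)] Subadditive valuations, with $\alpha=O(\log N)$.
\item[(b)] Arbitrary valuations, with $\alpha=O(\sqrt m\log N)$.
\item[(c)] The items are of $d$ types, each type has at least $\log(4d)$ copies, and the value of a bundle is an arbitrary monotone function of the set of types in it. Here $\alpha=O(\log N)$.
\end{enumerate}
\end{theorem}

To preserve IC and EF, the rounding has to scale the value of a lottery exactly, and it has to do so for every valuation, not only for that of its owner. Let $L=8\log N$. We define an integer $K$, a constant $\kappa$ and a {\em proxy} $\hat w$ of each valuation $w$ as follows.
\begin{itemize}
\item In (a), $K=\lceil6L\rceil$ and $\kappa=1/2$. The proxy $\hat w(S)$ is the expected value under $w$ of a random subset of $S$ that keeps each item independently with probability $1/K$.
\item In (b), $K=\lceil4L\sqrt m\,\rceil$, $\kappa=1/(4K)$ and $\hat w=w$.
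\item In (c), $K=\lceil6L\rceil$, $\kappa=1/(2K)$ and $\hat w=w$.
\end{itemize}
In all cases $\hat w$ is a valuation. The next lemma follows \cite{DFK,APTT}.

\begin{lemma}\label{lem:round}
Let $S_1,\ldots,S_n$ be independent random bundles with $\sum_i\Pr[j\in S_i]\le L$ for every item $j$. There is a randomized procedure that turns them into disjoint bundles $A_1,\ldots,A_n$ such that
$$\E[\,w(A_i)\mid S_i\,]=\kappa\,\hat w(S_i)$$
for every agent $i$ and every valuation $w$ of the setting.
\end{lemma}
\begin{proof}
In each setting we say which agents {\em apply}, and which applicants are {\em blocked}. Let $\beta$ be the probability that $i$ is blocked, given $S_i$ and given that she applies. We will check that $\beta\le1/4$. An applicant who is not blocked is {\em kept} with probability $1/(2(1-\beta))$, using a fresh coin. Given $S_i$, an applicant is thus kept with probability exactly $1/2$. Only kept agents receive items.

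We use the following Chernoff bound \cite[Theorem 4.4]{MU}: if $X$ is a sum of independent indicators and $Q\ge6\,\E X$, then $\Pr[X\ge Q]\le2^{-Q}$.

(a) Everyone applies. Agent $i$ is blocked if some item lies in the bundles of at least $K$ other agents. Then $\beta\le m2^{-K}\le1/4$. Each item lies in the bundles of at most $K$ kept agents. We give it to at most one of them, so that each gets it with probability $1/K$, and we do this independently for different items. A kept agent $i$ receives a random subset of $S_i$ distributed as in the definition of $\hat w$.

(b) Call a bundle small if it has at most $\sqrt m$ items, and large otherwise. One fair coin selects small or large. Each agent whose bundle is of the selected kind applies, independently, with probability $1/K$. She is blocked if her bundle meets that of another applicant. If $S_i$ is small then $\beta\le\sqrt m\,L/K\le1/4$. The expected number of agents with large bundles is at most $mL/\sqrt m$, so the same bound holds if $S_i$ is large. A kept agent receives $S_i$.

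(c) Each agent applies, independently, with probability $1/K$. Agent $i$ is blocked if, for some type with $Q$ copies, at least $Q$ other applicants have that type in their bundles. The expected number of such applicants is at most $QL/K\le Q/6$. Since $Q\ge\log(4d)$ for each of the $d$ types, $\beta\le1/4$. A type with $Q$ copies appears in the bundles of at most $Q$ kept agents. So every kept agent $i$ can receive one copy of each type that appears in $S_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The mechanism works with the profile $\hat v=(\hat v_1,\ldots,\hat v_n)$ of proxies of the reports. Independently for each agent $i$, it draws a uniform order $\sigma_i$, computes her outcome $(x_i,P_i)$ under $R'_{\sigma_i}$ on $\hat v$, and draws $S_i$ from $x_i$. By Theorem \ref{thm:frac}, these bundles satisfy the hypothesis of Lemma \ref{lem:round}. Agent $i$ receives the bundle $A_i$ of that lemma and pays $\lambda_iv_i(A_i)$, where
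$$\lambda_i=P_i/\hat v_i(x_i).$$
If $\hat v_i(x_i)=0$ then $P_i=0$, and we set $\lambda_i=0$. Since $R'_{\sigma_i}$ satisfies IR and NPT, we have $0\le\lambda_i\le1$.

Condition on $\sigma_i$. The rounding depends on $\sigma_i$ only through $S_i$. So the expected value of $A_i$ under any valuation $w$ of the setting is $\kappa\,\hat w(x_i)$, and the expected payment is $\lambda_i\kappa\,\hat v_i(x_i)=\kappa P_i$. Now average over $\sigma_i$, and let $(\bar x_i,\bar P_i)$ be the outcome of $i$ under the rule of Theorem \ref{thm:frac} on $\hat v$. The expected utility under $w$ of what $i$ receives and pays is
$$\kappa\big(\hat w(\bar x_i)-\bar P_i\big).$$
This holds for every $w$, every $i$ and every profile of reports. Each IC or EF inequality of the mechanism is therefore $\kappa$ times the corresponding inequality of that rule for the proxies. So the mechanism is admissible, and its surplus is at least $\kappa\,\lp(\hat v)/56$.

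In (b) and (c) we have $\lp(\hat v)\ge\opt(v)$, which gives the stated ratios. In (a), color the items of a bundle $S$ independently and uniformly with $K$ colors. Each color class has expected value $\hat v_i(S)$, and by subadditivity the values of the classes sum to at least $v_i(S)$. So $\hat v_i(S)\ge v_i(S)/K$, as in \cite{Feige}. Hence $\lp(\hat v)\ge\opt(v)/K$, and we may take $\alpha=112K$.
\end{proof}

\begin{corollary}\label{cor:cap}
Capacitated allocation games with private valuations and arbitrary private capacities have a randomized mechanism that is truthful and envy free in expectation, is individually rational, has no positive transfers, and approximates the optimal welfare within a factor $O(\log(nm))$.
\end{corollary}

As a guarantee on the surplus, Theorem \ref{thm:main}(a) is tight whenever $m\le n^{O(1)}$. We recall the argument of \cite{HR}. Let only one item have any value, and let the agents' values for it be independent exponential variables with mean 1. Under IC, IR and NPT, an agent with value $s$ has utility $\int_0^sa(s')\,ds'$, where $a(s')$ is her probability of winning when she reports $s'$. For the exponential distribution, the expectation of this integral equals her overall probability of winning. So the expected surplus is at most 1, while the expected optimal welfare is $1+\frac12+\cdots+\frac1n$. For this objective, then, envy freeness costs only a constant factor in the worst case ratio.

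\section{Running time}\label{sec:time}

A {\em demand query} to a valuation $w$ specifies item prices $p$. It returns a bundle $S$ that maximizes $w(S)-p(S)$, together with $w(S)$.

\begin{theorem}\label{thm:time}
Suppose that the values of the proxies are rational numbers of at most $B$ bits. Given demand queries to the proxies, the mechanisms of Theorem \ref{thm:main} run in expected time polynomial in $n$, $m$ and $B$, with value queries to $v_i$ used for the final payments. For capacitated valuations, given by their item values and capacities, no oracle is needed.
\end{theorem}

In settings (b) and (c) the proxies are the valuations themselves, so these are ordinary demand queries.

\begin{proof}
We first compute $R'_\sigma$ for a given $\sigma$. The dual of (\ref{eq:gain}) has $m$ variables, and a demand query at prices $p^{t-1}+\pi$ is a separation oracle for it. So the ellipsoid method finds optimal vertices of the primal and of the dual in polynomial time \cite{GLS,BN}.

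The constraint matrix has entries in $\{0,1\}$. Hence a primal vertex has at most $m$ nonzero entries, with a common denominator of at most $m!$. Likewise, the entries of a dual vertex are linear combinations of at most $m$ objective coefficients, with a common denominator of at most $m!$. Each round therefore adds only polynomially many bits to the numbers in (\ref{eq:replace}) and (\ref{eq:prices}). Each integral in a ticket is a sum of $O(\log\Lambda)$ rational terms. So we can compute $R'_\sigma$, and draw the bundles $S_i$, in expected polynomial time.

It remains to flip the coin of bias $1/(2(1-\beta))$ in Lemma \ref{lem:round}. We do not know $\beta$, but we can flip a coin of bias $\beta$ by redrawing the bundles and applications of the other agents. Huber \cite[Theorem 1]{Huber} shows that if $C>1$, $0<\delta<1$ and $C\beta\le1-\delta$, then a coin of bias $C\beta$ can be simulated exactly with at most $9.5C/\delta$ flips of a $\beta$-coin in expectation. We use this with $C=2$ and $\delta=1/2$. Draw $J\ge0$ with $\Pr[J=k]=2^{-k-1}$, and keep the agent if $J$ independent coins of bias $2\beta$ all come up heads. This happens with probability
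$$\sum_{k\ge0}2^{-k-1}(2\beta)^k=\frac1{2(1-\beta)},$$
and it takes $O(1)$ flips of the $\beta$-coin in expectation.

Finally, let $w$ be capacitated with capacity $c$, and sort the items by decreasing value. If $j$ is the $k$th item of $S$ in this order, then its contribution to $\hat w(S)$ in setting (a) is
$$w(\{j\})\cdot\frac1K\cdot\Pr\big[\mathrm{Bin}(k-1,1/K)<c\big].$$
This depends on $S$ only through $k$. A demand query to $\hat w$ is therefore answered by a dynamic program whose state is the number of items scanned and the number chosen so far.
\end{proof}

\section{Conclusion and open problems}

With lotteries, truthfulness and envy freeness together cost at most a logarithmic factor in welfare, for all subadditive valuations. For arbitrary valuations they cost at most a logarithmic factor relative to the configuration LP, before rounding.

Several questions remain.
\begin{enumerate}
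\item Is there an admissible mechanism with a constant approximation to the {\em welfare} for subadditive valuations? The lower bound in Section \ref{sec:round} applies only to the surplus. It shows that such a mechanism would sometimes have to collect almost all of the welfare in payments.
\item What is the best ratio for deterministic mechanisms, already for capacitated agents? Our proof of envy freeness compares lotteries, and an agent may envy another after the lotteries are drawn.
\item For arbitrary valuations, our factor $\sqrt m$ comes from the integrality gap of the configuration LP. With no limit on communication, is a polylogarithmic ratio possible?
\end{enumerate}

\end{document}
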